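# The pullback attractor fills the uniform attractor in predator–prey systems with bounded noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruzado-Quispe, López-de-la-Cruz and Seminario-Huertas compared the random pullback attractor of a predator–prey model with its minimal uniform attracting set $\mathcal U$. When the predator persists they obtained a lower bound for the union of the fibres, and asked whether this union is dense in $\mathcal U$. We prove that it is, and we complete the comparison for all parameter values. We also identify $\mathcal U$ geometrically and show that it is strictly larger than the union of the frozen attractors whenever it meets the coexistence region. These results hold for a class of Gause systems and for noise that need not be Markovian. At the critical invasion exponent, for the original noise, the pullback attractor contains no predators, although the forward limit set of almost every realisation is all of $\mathcal U$.

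## 1. Setting and results

### 1.1 The model

On $Q=[0,\infty)^2$, with interior $Q^\circ$, consider

$$
\dot x=f(x)-G(x,\varphi(t))\,y,\qquad \dot y=\bigl(cG(x,\varphi(t))-\gamma\bigr)y. \tag{1}
$$

Here $c,\gamma>0$, and a *control* $\varphi$ is a measurable function with values in a nondegenerate interval $[\varphi_-,\varphi_+]$. We assume that $f$ and $G$ are $C^2$ and that, for some $k>0$,

$$
f(0)=f(k)=0,\quad G(0,\cdot)=0,\qquad f''<0,\quad G_x>0,\quad G_\varphi>0\quad\text{for }x>0 .
$$

The model of [CLS] has $f=\alpha x(1-x/k)$ and $G=\beta\varphi x/(1+a\varphi x)$. Holling type I, type III and Ivlev responses are also allowed. Put

$$
P=(k,0),\qquad I=[0,k]\times\{0\},\qquad g(\varphi)=cG(k,\varphi)-\gamma,\qquad \lambda_\pm=g(\varphi_\pm).
$$

A *trajectory* is a solution of (1) for some control, and $S_\varphi(t,s)$ is the solution operator. A *history* is a trajectory $\xi$ defined on $(-\infty,0]$. A set is *forward invariant* if no trajectory leaves it.

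Let $A_\varphi$ be the set of endpoints $\xi(0)$ of bounded histories with control $\varphi$, and let $\mathcal U=\bigcup_\varphi A_\varphi$. For a constant control $\bar\varphi$, the set $A_{\bar\varphi}$ is the global attractor of the frozen system.

### 1.2 The noise

Let $\varphi_\omega(t)=\varphi_*(\theta_t\omega)$ be a random control over an ergodic, measurable, probability-preserving flow $\theta$. Let $\mathcal F_t=\theta_t^{-1}\mathcal F_0$ be a filtration such that $\varphi_\omega|_{(-\infty,0]}$ is $\mathcal F_0$-measurable. A *word* is a step function $\eta:[0,T]\to\{\varphi_-,\varphi_+\}$ whose length $T$ and jump times are rational. We assume throughout:

**(N)** For every word $\eta$ and every $\varepsilon>0$, $\ \mathbb P\bigl(\|\varphi_\omega-\eta\|_{L^1(0,T)}<\varepsilon\mid\mathcal F_0\bigr)>0$ almost surely.

By *Markov noise* we mean $\varphi_\omega(t)=\psi(z_t)$, with the filtration of $z$, in either of the following cases.

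* $z$ is a stationary Ornstein–Uhlenbeck process and $\psi:\mathbb R\to(\varphi_-,\varphi_+)$ is an increasing bijection. This includes the noise of [CLS].
* $z$ is a stationary irreducible finite-state Markov chain in continuous time, and $\psi$ takes both values $\varphi_\pm$.

Both satisfy (N). In the first case this follows from the full support of Wiener measure. In the second, the chain can pass through intermediate states arbitrarily quickly.

The invasion exponent is $\lambda=\mathbb E\,g(\varphi_*)$. By (N), $\lambda_-<\lambda<\lambda_+$. Write $\Psi(t,\omega)=S_{\varphi_\omega}(t,0)$. As recalled in Section 2, $\mathcal A(\omega)=A_{\varphi_\omega}$ is the pullback attractor, and $\mathcal U$ is the smallest closed set that attracts bounded sets uniformly in $\omega$.

We compare $\mathcal U$ with two sets. The first is the essential closure of the union of the fibres,

$$
\overline{\mathcal A}=\{v:\ \mathbb P(\operatorname{dist}(v,\mathcal A(\omega))<r)>0\ \text{ for all }r>0\}.
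$$

The second is $\mathcal L(\omega)$, the smallest closed set that attracts every bounded set forward in time along the single realisation $\omega$.

### 1.3 Previous results

The best previous results that I know of are those of [CLS], for their model and noise:

* The minimal uniform attracting set is $\mathcal U$ as defined above (Theorem 4.9).
* If $\lambda<0$, then $\mathcal A(\omega)=I$, and this equals $\mathcal U$ exactly when $\lambda_+\le0$ (Theorems 5.2 and 5.5).
* If $\lambda>0$, then $\overline{\mathcal R_{u_0}}\subset\overline{\mathcal A}\subset\mathcal U$ (Theorem 7.6). Here $u_0\in\overline{\mathcal A}\cap Q^\circ$, and $\mathcal R_{u_0}$ is the set reachable from $I$ and from the $\omega$-limit sets of $u_0$ under the frozen systems with $g(\bar\varphi)>0$.

Section 9 of [CLS] asks whether $\overline{\mathcal A}=\mathcal U$ when $\lambda>0$, whether $\overline{\mathcal R_{u_0}}=\mathcal U$, and whether $\mathcal U$ is the closure of the union of the frozen attractors. It also leaves open the critical cases $\lambda=0$ and $\lambda_-=0$, and the structure of the fibres when $\lambda_-<0<\lambda$. For related Markov models, Nguyen and Strickler [NS] prove extinction in time average at a zero invasion rate.

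### 1.4 New results

**Theorem A.** *If $\lambda_+\le0$, then $\mathcal A(\omega)=\mathcal L(\omega)=\mathcal U=I$. If $\lambda_+>0$, then $\mathcal U\ne I$ and, almost surely:*

| | $\overline{\mathcal A}$ | $\mathcal L(\omega)$ |
|---|---|---|
| $\lambda<0$ | $I$ | $I$ |
| $\lambda=0$ | $I$ | $\mathcal U$ (for Markov noise) |
| $\lambda>0$ | $\mathcal U$ | $\mathcal U$ |

*In particular, $\overline{\mathcal A}\ne\mathcal U$ if and only if $\lambda\le0<\lambda_+$. If $\lambda>0$, then almost surely every open set meeting $\mathcal U$ meets $\mathcal A(\theta_t\omega)$ for a set of times $t\ge0$ of positive density.*

The last two rows are new already for the model of [CLS]. They rest on a deterministic theorem.

When $\lambda_+>0$, the point $P$ is a hyperbolic saddle of the system frozen at $\varphi_+$. Let $\Gamma$ be the branch of its unstable manifold in $Q^\circ$, and let $\mathcal R$ be the closure of the set reachable from $\Gamma$. A *hole* is a bounded component of $\mathbb R^2\setminus\mathcal R$. Let $\widehat{\mathcal R}$ be the union of $\mathcal R$ and its holes.

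**Theorem B.** *Let $\lambda_+>0$.*

1. *$\mathcal U=I\cup\widehat{\mathcal R}$. Every hole lies in $A_\varphi$ for every control $\varphi$. If $\lambda_-\le0$, there are no holes.*
2. *The union of the frozen attractors is a closed proper subset of $\mathcal U$.*

**Theorem C.** *Let $\lambda_-\le0$.*

1. *Suppose that $\lambda>0$, or that $\lambda=0$ and the noise is Markov. For every $v\in Q^\circ$, the $\omega$-limit set of $t\mapsto\Psi(t,\omega)v$ is almost surely $\mathcal R=(\mathcal U\setminus I)\cup\{P\}$.*
2. *If $\lambda>0$ and the noise is Markov, then $\mathcal A(\omega)$ is almost surely a continuum of zero area, whereas $\mathcal U$ has interior points.*

In particular, $\liminf y(t)=0$ almost surely in the critical case $\lambda_-=0$. For finite-state switching with $\lambda>0$, part 1 is a statement of a known type; compare the description of limit sets by accessible sets in [BLMZ].

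**Corollary D.** *If $\lambda>0$, then $\overline{\mathcal R_{u_0}}=\mathcal U$ if and only if $\lambda_-\le0$.*

Thus the sufficient condition for $\overline{\mathcal A}=\mathcal U$ proposed in [CLS] fails whenever $\lambda_->0$, although the equality holds.

The main idea is to count turns. For a point outside $\widehat{\mathcal R}$, we show that its backward trajectory is bounded exactly when it crosses a certain segment infinitely often, and that the number of crossings does not depend on the control.

## 2. Preliminaries

Write $G_\pm=G(\cdot,\varphi_\pm)$. For a function $q(x)$, let $X_q=(f-qy,\,(cq-\gamma)y)$, and put $X_\pm=X_{G_\pm}$. Since $G$ increases in $\varphi$, the trajectories are exactly the solutions of

$$
\dot v=X_-(v)+w(t)(X_+-X_-)(v),\qquad w\text{ measurable},\quad 0\le w\le1 . \tag{2}
$$

For a system that is affine in $w$ with $C^1$ coefficients, solutions on compact time intervals depend continuously on the initial point and on $w$ in the weak-∗ topology. This is a standard consequence of Gronwall's inequality; see [CLS, Lemmas 4.7 and 4.8]. It has two consequences.

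* Bounded sequences of trajectories have subsequences converging locally uniformly to trajectories. Hence through each point of the $\alpha$- or $\omega$-limit set of a bounded half-trajectory passes a complete trajectory lying in that limit set.
* Every point reachable from $v$ is a limit of points reached from $v$ by words, because $\{0,1\}$-valued step functions are weak-∗ dense.

Solutions of (1) also depend continuously on $\varphi$ in $L^1$, uniformly for initial points in bounded sets.

The biomass $W=x+y/c$ satisfies an equation that does not involve the control:

$$
\dot W=h(x,y):=f(x)-\gamma y/c=f(x)+\gamma x-\gamma W .
$$

Moreover,

$$
\dot h=f'(x)\,h-(f'(x)+\gamma)\,\dot y/c,\qquad \det(X_q,X_{\tilde q})=c(\tilde q-q)\,y\,h . \tag{3}
$$

By strict concavity of $f$, each level line of $W$ contains at most two zeros of $h$.

Choose $k'>k$ and $M$ with $\gamma M>\max_{[0,k']}(f(x)+\gamma x)$, and put $K=\{v\in Q:x\le k',\ W\le M\}$. This set is compact, convex and forward invariant. It contains $\{h\ge0\}$ and absorbs bounded sets uniformly in the control. It can be chosen to contain any given point. We have

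$$
A_\varphi=\bigcap_{t\ge0}S_\varphi(0,-t)K,\qquad 
\mathcal L(\omega)=\bigcap_{T\ge0}\overline{\bigcup_{t\ge T}\Psi(t,\omega)K}. \tag{4}
$$

The first intersection is decreasing, so $A_\varphi$ is a continuum containing $I$. Also, $\mathcal A(\omega)$ is $\mathcal F_0$-measurable, pullback attracts bounded sets, and satisfies $\Psi(t,\omega)\mathcal A(\omega)=\mathcal A(\theta_t\omega)$.

The set $\mathcal U$ is forward invariant, by concatenation of controls. By compactness of trajectories, it is compact and attracts $K$ uniformly in the control. Hence $I\subset\mathcal L(\omega)\subset\mathcal U$. Each $u\in\mathcal U$ is reached from $K$ in any prescribed time $T$. By (N), $\Psi(T,\omega)K$ therefore meets any neighbourhood of $u$ with positive probability. So $\mathcal U$ is the minimal uniform attracting set, as in [CLS].

Let $L$ be an upper bound for $G_x$ on $[0,k']\times[\varphi_-,\varphi_+]$.

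**Lemma 1.**

(a) *For $v\in Q^\circ$, the coordinate $x$ has a positive lower bound on the set reachable from $v$.*

(b) *There is $\underline x>0$ such that $\mathcal U\setminus I\subset\{\underline x\le x<k,\ y>0\}$.*

(c) *The set $(\mathcal U\setminus I)\cup\{P\}$ is compact, and it contains the $\omega$-limit set of every trajectory in $Q^\circ$.*

(d) *If $\lambda_+\le0$, then $\mathcal U=I$. If $g(\bar\varphi)\le0$, then $A_{\bar\varphi}=I$.*

*Proof.* Choose $x_0\in(0,k)$ with $cG_+(x_0)\le\gamma/2$. While $0<x\le x_0$,

$$
\frac{d}{dt}\Bigl(\log x-\frac{2L}{\gamma}y\Bigr)\ge\frac{f(x)}x-Ly+Ly\ge0 .
$$

Since $y$ is bounded on $K$, there is $\kappa>0$ such that $x(t)\ge\kappa\min\{x(s),x_0\}$ for $s\le t$ along every trajectory in $K$. This proves (a).

On a bounded history $x\le k$, since otherwise $\dot x\le f(x)$ makes $x$ unbounded backward in time. If $y>0$, then $x<k$, because $\dot x<0$ near any point $(k,y)$. In that case also $x>x_0$ at arbitrarily negative times, since otherwise $y$ grows exponentially backward in time. This gives (b) with $\underline x=\kappa x_0$.

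Every point of $\overline{\mathcal U\setminus I}$, or of an $\omega$-limit set as in (c), is the endpoint of a bounded history with $\inf x>0$. The only such history in $I$ is the constant $P$. This proves (c).

In (d), we have $\dot y<0$ along every bounded history in $Q^\circ$, by (b). So $y$ has a positive limit at $-\infty$, and is constant along the trajectories in the $\alpha$-limit set. These are again bounded histories in $Q^\circ$, a contradiction. ∎

**Lemma 2.** *For $v\in Q^\circ$ there is $C_v$ such that every trajectory starting at $v$ satisfies*

$$
\frac1{y(t)}\le C_vZ_t,\qquad Z_t:=e^{-\Lambda_t}\Bigl(1+\int_0^te^{\Lambda_r}dr\Bigr),\qquad \Lambda_t:=\int_0^tg(\varphi(r))\,dr .
$$

*Proof.* Take $K\ni v$. Since $f'(0)>0>f'(k)$, there is $c_1>0$ with $f(x)/x\ge c_1(k-x)$ on $(0,k]$. Put $m=cL/c_1$ and $u=y\min\{x,k\}^m$. Where $x<k$,

$$
\dot u/u\ge g(\varphi)-cL(k-x)+mc_1(k-x)-mLy=g(\varphi)-mLy .
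$$

At almost every time with $x\ge k$, we have $\dot u/u=\dot y/y\ge g(\varphi)$. By Lemma 1(a), $u/y$ lies between two positive constants independent of the control. Hence $\frac d{dt}(1/u)\le-g(\varphi)/u+C$, and integration gives the claim. ∎

## 3. The control system

In this section $\lambda_+>0$. Since $\Gamma\subset\mathcal U$, the set $\mathcal R$ is a forward invariant continuum in $\mathcal U$. It contains $P$.

Holes lie in $Q^\circ$. A backward trajectory from a point of a hole cannot meet $\mathcal R$, so it stays in the hole and is bounded. Thus **every hole lies in every $A_\varphi$**. By Lemma 1(d), there are no holes if $\lambda_-\le0$.

A forward trajectory can leave a hole only by entering $\mathcal R$. So $\widehat{\mathcal R}$ is also a forward invariant continuum in $\mathcal U$. For Theorem B(1) it remains to prove $\mathcal U\subset I\cup\widehat{\mathcal R}$.

### 3.1 Forward invariant sets and rest points

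**Lemma 3.** *Let $F$ be closed and forward invariant. If $F\cap Q^\circ$ accumulates at $P$, then $\mathcal R\subset F$. If $\lambda_-\le0$, it suffices that $F\cap Q^\circ\neq\emptyset$.*

*Proof.* Take $v_n\to P$ in $F\cap Q^\circ$. The stable manifold of $P$ for $X_+$ lies on the $x$-axis. So the $X_+$-orbit of $v_n$ leaves a given small closed ball around $P$, and the exit times tend to infinity. A limit of the exit points has its backward orbit in that ball and in $Q$, so it lies in $\Gamma\cap F$. The ball is arbitrarily small, so $\Gamma\subset F$, and hence $\mathcal R\subset F$.

If $\lambda_-\le0$, every $X_-$-orbit in $Q^\circ$ tends to $P$, by Lemma 1(c),(d). ∎

**Lemma 4.** *Let $F$ be forward invariant, and let $\xi:[-T,0]\to F\cap Q^\circ$ be a trajectory with constant control. If $h(\xi(t))$ takes both signs on $[-T,0)$, then $\xi(0)\in\operatorname{int}F$.*

*Proof.* Take two points of the orbit at which $h$ has opposite signs. From each, follow the same different constant control for a short time. By (3), this gives two arcs in $F$ leaving the orbit transversally, on opposite sides.

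The original flow preserves orientation. For small $\delta>0$, it carries these arcs to two transversal arcs in $F$ issuing from $\xi(-\delta)$ on opposite sides. Their images for times in $[0,2\delta]$ cover a neighbourhood of $\xi(0)$. ∎

We use the Butler–McGehee lemma [FW]: if a hyperbolic saddle lies in the limit set of a bounded half-orbit and is not the whole limit set, then that set contains further points of both its stable and its unstable manifold.

**Lemma 5.** *Let $q$ be $C^2$, with $G_-\le q\le G_+$, $q'>0$ for $x>0$, and $cq(k)>\gamma$. Let $p$ be the unique zero of $X_q$ in $Q^\circ$. Then $p\in\widehat{\mathcal R}$. Moreover, either $p$ is a hyperbolic sink of $X_q$, or $p\in\operatorname{int}\widehat{\mathcal R}$.*

*Proof.* Consider the $\omega$-limit set under $X_q$ of a point of $\Gamma\setminus\{p\}$. It lies in $\mathcal R$. By Lemma 1(c) it meets the axes at most in $P$, which is a saddle of $X_q$ with stable manifold on the $x$-axis. By Butler–McGehee, it therefore lies in $Q^\circ$. By Poincaré–Bendixson, it either contains $p$ or is a periodic orbit surrounding $p$. In both cases $p\in\widehat{\mathcal R}$, and in the second $p\in\operatorname{int}\widehat{\mathcal R}$.

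The matrix $J=DX_q(p)$ has determinant $cqq'y>0$. If $\operatorname{tr}J<0$, then $p$ is a hyperbolic sink. If $\operatorname{tr}J>0$, then $p$ is a source and only the second case can occur.

Suppose that $\operatorname{tr}J=0$, so that $J$ has eigenvalues $\pm i\nu$ with $\nu>0$. We use the classical controllability of an oscillator by a one-sided input. Choose the sign so that $b=X_\pm(p)\ne0$. For $a\in\mathbb R^2$ with $|a|\le1$ and small $s>0$, solutions of

$$
\dot v=X_q(v)+s(1+a_1\cos\nu t+a_2\sin\nu t)(X_\pm-X_q)(v)
$$

are trajectories. At time $T=2\pi/\nu$, the one starting from $p$ is at

$$
p+\tfrac12sT\,(a_1b-a_2\nu^{-1}Jb)+O(s^2),
$$

uniformly in $a$. The vectors $b$ and $Jb$ are independent. By Brouwer degree, these endpoints cover a neighbourhood of $p$ when $s$ is small. ∎

Define $x_1\in(0,k)$ by $cG_+(x_1)=\gamma$. Define $x_2>x_1$ by $cG_-(x_2)=\gamma$ if $\lambda_->0$, and by $x_2=k$ otherwise. Put

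$$
E=\{v\in Q^\circ:\ h=0,\ x_1\le x\le x_2\},\qquad \Sigma=\{v\in Q^\circ:\ x=x_1,\ h>0\}.
$$

The set $E$ consists of the points of $Q^\circ$ at which some trajectory can rest. Each is the zero of $X_q$ with $q=G_-+w^*(G_+-G_-)$, for a unique $w^*\in[0,1]$. Hence $E\subset\widehat{\mathcal R}$ by Lemma 5.

The open segment $\Sigma$ joins the $x$-axis to $E$. On it, $\dot x\ge h>0$ for every control.

### 3.2 Histories that converge

We first record an estimate near $P$. Let $\mu=-f'(k)/6>0$ and $\mathcal N=\{|x-k|<\delta,\ 0<y<\delta\}$. For two solutions $(x,y)$ and $(\tilde x,\tilde y)$ of (1) in $\mathcal N$ with the same control, put

$$
a=\tilde x-x,\qquad b=\frac{\mu}{cL}\log\frac{\tilde y}{y}.
$$

We have $G(\tilde x,\varphi)\tilde y-G(x,\varphi)y=O(\delta)(|a|+|b|)$, and $f'\le-5\mu$ near $k$. So we may fix $\delta$ such that, for all controls and almost all times,

$$
\frac d{dt}|a|\le-4\mu|a|+\mu|b|,\qquad |\dot b|\le\mu|a| . \tag{5}
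$$

**Lemma 6.** *If a history $\xi$ in $Q^\circ$ converges as $t\to-\infty$, then $\xi(0)\in\widehat{\mathcal R}$.*

*Proof.* The limit $p$ is a constant trajectory. By Lemma 1(c), $p\in E$ or $p=P$.

*Case $p\in E$.* Let $w^*$ and $q$ be as above. If $p\in\operatorname{int}\widehat{\mathcal R}$, forward invariance gives the result. By Lemma 5 we may therefore assume that $p$ is a hyperbolic sink of $X_q$. Choose $T$ and $\rho$ such that the time-$T$ map of $X_q$ has derivative of norm less than $1/3$ on $\overline B(p,2\rho)\subset Q^\circ$.

Write $\xi$ as a solution of (2) with input $w$. Any weak-∗ limit of $w(s+\cdot)$ as $s\to-\infty$ admits the constant solution $p$, and so equals $w^*$. Apply weak-∗ continuity to (2) together with its variational equation. It gives $s_0<0$ such that, for every $s\le s_0$, the solution map of (2) from time $s$ to time $s+T$ is $\frac12$-Lipschitz on $\overline B(p,2\rho)$. We may also assume that $|\xi(s)-p|<\rho$ for $s\le s_0$.

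Start (2) at $p$ at time $s_0-nT$, with input $w$. This trajectory lies in $\widehat{\mathcal R}$. By induction it is within $2^{-j}\rho$ of $\xi$ after $j\le n$ steps of length $T$. Letting $n\to\infty$ gives $\xi(s_0)\in\widehat{\mathcal R}$, and hence $\xi(0)\in\widehat{\mathcal R}$.

*Case $p=P$.* We use Ważewski's shooting method. Use the control of $\xi$, and the coordinates $(a,b)$ centred at $\xi(t)$. Choose $\rho_0>0$ and $t_0<0$ such that the box $\{|a|,|b|\le2\rho_0\}$ lies in $\mathcal N$ for all $t\le t_0$. For $s<t_0$, consider the shrinking tube

$$
|a|,\,|b|\le\rho(t):=\rho_0e^{-2\mu(t-s)},\qquad s\le t\le t_0 .
$$

By (5), $|a|-\rho$ strictly decreases along solutions near the faces $|a|=\rho$. Likewise $|b|-\rho$ strictly increases near the faces $b=\pm\rho$. So a solution can leave the tube only through $b=\pm\rho$, and it leaves immediately on reaching either of these faces.

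Near $P$, the curve $\Gamma$ is a graph over $y$, with $x\to k$ as $y\to0$. For sufficiently negative $s$, it therefore contains an arc in the time-$s$ box joining $b=-\rho_0$ to $b=\rho_0$.

Consider the points of this arc whose solutions first exit before time $t_0$ through the top face, and those whose solutions do so through the bottom face. These two sets are disjoint, nonempty and relatively open. By connectedness, some solution starting on the arc stays in the tube until $t_0$. Hence $\operatorname{dist}(\xi(t_0),\mathcal R)\le Ce^{-2\mu(t_0-s)}$, with $C$ independent of $s$. Letting $s\to-\infty$ gives $\xi(t_0)\in\mathcal R$. ∎

**Lemma 7.** *A bounded history $\xi$ in $Q^\circ$ that avoids $E\cup\Sigma$ converges as $t\to-\infty$.*

*Proof.* By Lemma 1(b), $\xi$ lies in $\{0<x<k,\ y>0\}\setminus(E\cup\Sigma)$. This region is the disjoint union of its subsets

$$
D_1=\{x<x_1\}\cup\{x_1\le x\le x_2,\ h<0\},\qquad D_2=\{x_1<x\le x_2,\ h>0\}\cup\{x>x_2\}.
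$$

The set $D_2$ is open. Its boundary within the region is $\{x=x_2,\ h<0\}$, which is empty if $x_2=k$. On this boundary $\dot x\le h<0$ for every control. So $\xi$ cannot pass from $D_1$ to $D_2$, and it lies in a single $D_j$ for all sufficiently negative times.

Define

$$
V_1=y/c+\max\{x,x_1\},\qquad V_2=y/c+\min\{x,x_2\}.
$$

In $D_1$, almost everywhere, $\dot V_1=h<0$ where $x\ge x_1$, and $\dot V_1=\dot y/c<0$ where $x<x_1$. In the same way, $\dot V_2>0$ almost everywhere in $D_2$. Hence $V_j$ is constant on the $\alpha$-limit set of $\xi$.

That set has at most one point on the line $x=x_j$. Through any other of its points, take a complete trajectory lying in it. There are two possibilities.

* If $V_j=W$ near the point, then $h=0$ there. This allows at most two points.
* If $V_j=y/c+x_j$ near the point, then $y$ is locally constant while $cG-\gamma\ne0$. So $y=0$, and the point is $P$ by Lemma 1(c).

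The $\alpha$-limit set is thus finite. Being connected, it is a single point. ∎

### 3.3 Proof of Theorem B(1)

Suppose that $v\in\mathcal U\setminus(I\cup\widehat{\mathcal R})$. For each control $\varphi$, let $\xi_\varphi$ be the maximal backward solution with $\xi_\varphi(0)=v$. It lies in $Q^\circ$ and avoids $\widehat{\mathcal R}$, because $\widehat{\mathcal R}$ is forward invariant. In particular, it avoids $E$ and both endpoints of $\Sigma$. Define

$$
N(\varphi)=\#\{t\le0:\ \xi_\varphi(t)\in\Sigma\}\in\{0,1,\dots,\infty\}.
$$

All crossings of $\Sigma$ are transversal and in the same direction, locally uniformly in the control. Hence there are finitely many in any interval $[-T,0]$ on which $\xi_\varphi$ is defined. If $\xi_\varphi(-T)\notin\Sigma$, their number is unchanged by small $L^1$ perturbations of $\varphi$. A crossing at time $0$, if there is one, is common to all controls.

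*Step 1: $N(\varphi)=\infty$ if and only if $v\in A_\varphi$.* If $v\notin A_\varphi$, then $\xi_\varphi(-T)\notin K$ for some $T$. Since $K$ is forward invariant and contains $\Sigma$, there are no crossings before time $-T$. So $N(\varphi)<\infty$.

If $v\in A_\varphi$ and $N(\varphi)<\infty$, then $\xi_\varphi$ converges by Lemma 7. Lemma 6 then gives $v\in\widehat{\mathcal R}$, which is false.

*Step 2: $N$ is constant.* Given two controls, put $\varphi^s=(1-s)\varphi^0+s\varphi^1$ for $s\in[0,1]$. Fix an integer $n$. The set $\{s:N(\varphi^s)>n\}$ is open, because transversal crossings persist.

The set $\{s:N(\varphi^s)\le n\}$ is also open. Indeed, for such $s$, Step 1 gives $T$ with $\xi_{\varphi^s}(-T)\notin K$. This condition and the number of crossings in $[-T,0]$ both persist for nearby $s$. Since $[0,1]$ is connected and $n$ is arbitrary, $N(\varphi^0)=N(\varphi^1)$.

*Step 3: a contradiction.* Since $v\in\mathcal U$, Steps 1 and 2 show that $v\in A_\varphi$ for every control. In particular, the backward $X_+$-orbit of $v$ is bounded. Let $\Pi$ be its $\alpha$-limit set. It is disjoint from $\operatorname{int}\widehat{\mathcal R}$, and by Lemma 6 it is not a single point.

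By Lemma 1(c) and Butler–McGehee, $\Pi\subset Q^\circ$. The zero $p$ of $X_+$ in $Q^\circ$ is a sink or an interior point of $\widehat{\mathcal R}$, so $p\notin\Pi$. By Poincaré–Bendixson, $\Pi$ is a periodic orbit surrounding $p$.

The connected set $\widehat{\mathcal R}$ contains $p$, which is inside $\Pi$, and $P$, which is outside. So it meets $\Pi$, and by forward invariance it contains $\Pi$. The function $W$ is periodic along $\Pi$. It is not constant there, since $h$ has at most two zeros on a level line of $W$. Therefore $h$ takes both signs on $\Pi$. Lemma 4 gives $\Pi\subset\operatorname{int}\widehat{\mathcal R}$, a contradiction. ∎

### 3.4 Proof of Theorem B(2)

The union of the frozen attractors is closed, since a limit of histories in $K$ with constant controls is again such a history.

By strict concavity, $f'(x)+\gamma$ has a constant sign $s\in\{-1,1\}$ for $x<k$ close to $k$. Let $H=\{v\in Q^\circ:sh(v)>0\}$. This is a connected open set. It contains points with $x<\underline x$, so $H\not\subset\mathcal U$.

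Choose a point of $E\subset\mathcal U$ with $x_1<x<x_2$ and $f'(x)\ne-\gamma$. There the controls $\varphi_\pm$ give opposite signs to $\dot y$, and hence, by (3), to $\dot h$. So $H$ meets $\mathcal U$, and there is a point $z\in H\cap\partial\mathcal U$. We show that $z$ lies in no frozen attractor.

Suppose that $z=\xi(0)$, where $\xi$ is a bounded history with constant control $\bar\varphi$. Then $g(\bar\varphi)>0$ by Lemma 1(d), and $\xi$ is not constant because $h(z)\ne0$. The interior of $\mathcal U$ is forward invariant, so $\xi$ avoids it. By Lemma 4, $sh\ge0$ along $\xi$.

Thus $W$ is monotone along $\xi$, and the $\alpha$-limit set lies in a finite set $\{W=\text{const},\ h=0\}$. So $\xi$ converges backward to an equilibrium. This equilibrium is neither a sink nor an interior point of $\mathcal U$. By Lemmas 5 and 1(c), it is $P$.

For sufficiently negative times we therefore have $\dot y>0$ and $f'(x)<0$. By (3),

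$$
\frac d{dt}(sh)=f'(x)\,sh-|f'(x)+\gamma|\,\dot y/c<0 .
$$

This is impossible, since $sh\ge0$ and $sh\to0$ as $t\to-\infty$. ∎

The proof also shows that $\mathcal U$ has interior points: it meets $H$, where $X_+$ and $X_-$ are independent by (3).

### 3.5 Proof of Corollary D

The set $\overline{\mathcal R_{u_0}}\subset\mathcal U$ is closed and forward invariant, and it contains $I$. It meets $Q^\circ$, because the frozen limit sets lie in $Q^\circ$, as in the proof of Lemma 5. If $\lambda_-\le0$, Lemma 3 and Theorem B show that it contains $I\cup\mathcal R=\mathcal U$.

If $\lambda_->0$, then $Z_t\le1+1/\lambda_-$ for every control. By Lemma 2, the closure $F$ of the set reachable from $u_0$ is bounded away from the $x$-axis. The set $F$ is forward invariant and contains the frozen limit sets of $u_0$. So $\overline{\mathcal R_{u_0}}\subset I\cup F$, which misses the points of $\Gamma$ near $P$. ∎

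## 4. The random system

From now on $\Lambda_t$ and $Z_t$ are formed with the control $\varphi_\omega$. By Birkhoff's theorem, $\Lambda_t/t\to\lambda$ almost surely as $t\to\pm\infty$.

### 4.1 Proof of Theorem A

The case $\lambda_+\le0$ is Lemma 1(d). If $\lambda_+>0$, then $\Gamma\subset\mathcal U$, so $\mathcal U\ne I$.

**The case $\lambda>0$.** The integral $Z^*(\omega)=\int_{-\infty}^0e^{\Lambda_r}dr$ is almost surely finite. Fix $v\in K\cap Q^\circ$. By Lemma 2, the second coordinate of $S_{\varphi_\omega}(0,-t)v$ is at least $\bigl(C_v(e^{\Lambda_{-t}}+Z^*)\bigr)^{-1}$. Letting $t\to\infty$ in (4) shows that $\mathcal A(\omega)\ne I$ almost surely.

Since $\mathcal A(\omega)$ is connected, $\mathcal A(\omega)\setminus I$ accumulates at a point of $I$. By Lemma 1(c), this point is $P$. By Lemma 3, the closure of the set reachable from $\mathcal A(\omega)$ contains $\mathcal R$.

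We now prescribe the future of the noise given its past, an idea taken from [CLS, Section 7]. Fix $u\in\mathcal R$ and $r>0$. There are countably many words, so for some word $\eta$, of length $T$, the event

$$
\{\operatorname{dist}(u,S_\eta(T,0)\mathcal A(\omega))<r\}\in\mathcal F_0
$$

has positive probability. By (N) and continuous dependence on the control, $\Psi(T,\omega)\mathcal A(\omega)=\mathcal A(\theta_T\omega)$ meets $B(u,2r)$ with positive probability. By stationarity, $u\in\overline{\mathcal A}$.

Thus $\mathcal R\subset\overline{\mathcal A}$. The segment $I$ and the holes lie in every fibre. By Theorem B(1),

$$
\overline{\mathcal A}=\mathcal U .
$$

Apply Birkhoff's theorem to the events $\{\mathcal A(\omega)\cap B\ne\emptyset\}$, with $B$ in a countable base of open sets. This gives the assertion on positive density. Since $\mathcal A(\theta_t\omega)\subset\Psi(t,\omega)K$, it also gives $\mathcal L(\omega)=\mathcal U$ almost surely.

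**The fibres when $\lambda\le0$.** The argument is analogous to that of [NS]. Let $Y(\omega)=\max\{y:(x,y)\in\mathcal A(\omega)\}$. The event $\{Y>0\}$ is invariant, so it has probability $0$ or $1$. Suppose that its probability is $1$.

The variable $\Delta=\log Y(\theta_1\omega)-\log Y(\omega)$ is bounded, since $|\dot y/y|$ is bounded on $K$. Truncating $\log Y$ at $\pm n$, and using stationarity and dominated convergence, gives $\mathbb E\Delta=0$.

Follow a highest point of $\mathcal A(\theta_1\omega)$ backward for one unit of time. Along this trajectory $x<k$, by Lemma 1(b). So

$$
\Delta\le\int_0^1\bigl(cG(x(t),\varphi_\omega(t))-\gamma\bigr)dt<\Lambda_1 .
$$

Taking expectations gives $0<\lambda$. Hence $\lambda\le0$ implies $\mathcal A(\omega)=I$ almost surely.

**The forward set when $\lambda\le0$.** Uniformly over initial points in $K$, we have $x(t)\le k+o(1)$, and therefore $y(t)\le cMe^{\Lambda_t+o(t)}$. If $\lambda<0$, this gives $\mathcal L(\omega)=I$.

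If $\lambda=0$, then $\lambda_-<0$. For Markov noise, $\mathcal L(\omega)=\mathcal U$ then follows from Theorem C(1), which we prove next. ∎

### 4.2 Proof of Theorem C(1)

**Lemma 8.** *Under the hypotheses of Theorem C(1), there are finite stopping times $\tau_n\uparrow\infty$ with the following properties.*

(i) *The sequence $Z_{\tau_n}$ is bounded in probability.*

(ii) *For each word $\eta$ and each $\varepsilon>0$, the variable $\mathbb P\bigl(\|\varphi_\omega(\tau_n+\cdot)-\eta\|_{L^1}<\varepsilon\mid\mathcal F_{\tau_n}\bigr)$ is almost surely positive, and its law does not depend on $n$.*

*Proof.* If $\lambda>0$, take $\tau_n=n$. Then (ii) follows from (N) and stationarity, and (i) follows from $Z_n\le e^{-\Lambda_n}+Z^*(\theta_n\omega)$.

Now let $\lambda=0$, with Markov noise. We use the ladder-epoch method from the theory of critical affine recursions; see [BBE]. Choose a state $z_*$ with $g(\psi(z_*))>0$. Let $\sigma_0$ be the first time $t\ge0$ with $z_t=z_*$, and let $\sigma_n$ be the first such time $t\ge\sigma_{n-1}+1$. The pieces of $z$ between these times are i.i.d. Their lengths $\ell_n=\sigma_n-\sigma_{n-1}$ have moments of all orders, as is standard for both processes.

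Thus $\Lambda_{\sigma_n}-\Lambda_{\sigma_0}$ is a random walk whose steps have finite variance. The steps have mean zero, because $\Lambda_t/t\to0$. They are not identically zero, because with positive probability $g(\psi(z_t))>0$ during a whole piece. The strict ascending ladder epochs $0=N_0<N_1<\cdots$ of such a walk are finite, and $\mathbb P(N_1>n)=O(n^{-1/2})$ [F, Sections XII.7 and XVIII.5].

Put $\tau_n=\sigma_{N_n}$. Since $z_{\tau_n}=z_*$, the strong Markov property shows that the variable in (ii) is a constant independent of $n$. It is positive for the same reason that (N) holds.

Next, $Z_{\tau_n}=a_nZ_{\tau_{n-1}}+b_n$, with i.i.d. pairs

$$
a_n=e^{\Lambda_{\tau_{n-1}}-\Lambda_{\tau_n}}<1,\qquad b_n=\int_{\tau_{n-1}}^{\tau_n}e^{\Lambda_r-\Lambda_{\tau_n}}dr .
$$

By the definition of $N_1$, we have $b_1\le\sum_{i\le N_1}\ell_ie^{\|g\|_\infty\ell_i}$. Outside an event of probability $O(r^{-2})$, we have $N_1\le r^4$ and $\ell_i\le r$ for all $i\le r^4$. In that case $\log b_1\le5\log r+\|g\|_\infty r$. Hence $\mathbb E\log^+b_1<\infty$.

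Almost surely, then, $b_i$ grows subexponentially while $a_1\cdots a_{i-1}$ decays exponentially. So $\sum_ib_i\,a_1\cdots a_{i-1}$ converges almost surely. Finally,

$$
Z_{\tau_n}\le Z_{\tau_0}+\sum_{i\le n}b_i\,a_{i+1}\cdots a_n ,
$$

and the last sum has the law of the $n$th partial sum of that series. This proves (i). ∎

Write $v(t)=\Psi(t,\omega)v$. Fix an open ball $B$ meeting $\mathcal R$, and fix $\delta>0$. By Lemmas 1(a), 2 and 8(i), there is a compact set $C\subset Q^\circ$ with $\mathbb P(v(\tau_n)\in C)\ge1-\delta$ for all $n$.

By Lemma 3, each point of $C$ is steered into $B$ by some word. By compactness, there are $\varepsilon>0$ and finitely many words such that, for each point of $C$, all controls $\varepsilon$-close in $L^1$ to a suitable one of these words steer that point into $B$. Let $\pi_n$ be the minimum, over these words, of the conditional probabilities in Lemma 8(ii).

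Let $\Omega_n$ be the event that $v(t)\in B$ for some $t\ge\tau_n$. Then

$$
\mathbb P(\Omega_n\mid\mathcal F_{\tau_n})\ge\pi_n\mathbf 1_{\{v(\tau_n)\in C\}} .
$$

There is $\pi_*>0$ such that, for each $n$, the right side is at least $\pi_*$ with probability at least $1-2\delta$. By Fatou's lemma, this happens for infinitely many $n$ with probability at least $1-2\delta$.

The events $\Omega_n$ decrease to an event $\Omega_\infty$. By Lévy's zero–one law, in its dominated-convergence form, the left side tends almost surely to $\mathbf 1_{\Omega_\infty}$. So $\mathbb P(\Omega_\infty)\ge1-2\delta$. Since $\delta$ is arbitrary, $\mathbb P(\Omega_\infty)=1$.

Using countably many balls, we see that the $\omega$-limit set of $v(t)$ almost surely contains $\mathcal R$. By Lemma 1(c) it is contained in $(\mathcal U\setminus I)\cup\{P\}$, which is contained in $\mathcal R$ by Theorem B(1). The three sets are therefore equal. ∎

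At $\lambda=0$ we thus have $\limsup y(t)=\max_{\mathcal U}y>0$ almost surely. Nevertheless $y(t)\to0$ in probability, because $\mathcal A(\omega)=I$ and $\Psi(t,\omega)v$ has the law of $\Psi(t,\theta_{-t}\omega)v$.

### 4.3 Proof of Theorem C(2)

We have already seen that $\mathcal A(\omega)$ is a continuum and that $\mathcal U$ has interior points. Fix $v\in Q^\circ$, and let $\xi=(x,y)$ be the maximal backward solution from $v$ with control $\varphi_\omega$. We first show that, almost surely on the event $\{v\in\mathcal A(\omega)\}$, we have $\xi(t)\to P$ as $t\to-\infty$.

Let $C\subset Q^\circ$ be compact. Since $A_{\varphi_-}=I$, formula (4) gives an integer $T$ and $\varepsilon>0$ such that $S_\varphi(T,0)K\cap C=\emptyset$ whenever $\|\varphi-\varphi_-\|_{L^1(0,T)}<\varepsilon$.

The time reversal of $z$ is a Markov process of the same type. Let $\mathcal G_n=\sigma(z_t:t\ge-n)$. Given $\mathcal G_n$, the noise is $\varepsilon$-close to $\varphi_-$ on $[-n-T,-n]$ with a probability $\pi(z_{-n})>0$. Hence

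$$
\mathbb P(v\notin\mathcal A(\omega)\mid\mathcal G_n)\ge\pi(z_{-n})\,\mathbf 1_{\{\xi(-n)\text{ is defined and lies in }C\}} .
$$

On $\{v\in\mathcal A(\omega)\}$, the left side tends almost surely to $0$, by Lévy's law. By the ergodic theorem, the density of $\{n:\pi(z_{-n})<\pi_*\}$ tends to $0$ as $\pi_*\downarrow0$. So $\{n:\xi(-n)\in C\}$ has density zero on this event.

Exhaust $Q^\circ$ by countably many compact sets. By Lemma 1(c), $\xi(-n)$ lies in any given neighbourhood of $P$ for a set of $n$ of density one. Since $P$ is an equilibrium for every control, it follows that $t^{-1}\int_{-t}^0|x-k|\to0$. Therefore

$$
\frac1t\log\frac{y(0)}{y(-t)}=\frac1t\int_{-t}^0\bigl(cG(x,\varphi_\omega)-\gamma\bigr)\longrightarrow\lambda>0 .
$$

So $y(-t)\to0$, and $\xi(-t)\to P$ by Lemma 1(c).

By Fubini's theorem, for almost every $\omega$, Lebesgue-almost every point of $\mathcal A(\omega)$ is the endpoint of a history in $Q^\circ$ that tends to $P$. It remains to show that, for a fixed control, these endpoints form a null set.

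Consider two such histories that stay in $\mathcal N$ for $t\le-n$ and have the same $y$ at time $-n$. In the notation of (5), $b(-n)=0$. Suppose that $a(-n)\ne0$. By (5),

$$
\frac d{dt}(|a|-|b|)\le-2\mu|a|\le-2\mu(|a|-|b|)\qquad\text{whenever }|b|\le|a| .
$$

So $|a|-|b|$ stays positive and grows exponentially backward in time. This is impossible in $\mathcal N$.

The values at time $-n$ of the histories that stay in $\mathcal N$ for $t\le-n$ thus form a Borel set meeting each horizontal line at most once. This set is null, and so is its image under the $C^1$ map $S_{\varphi_\omega}(0,-n)$. Taking the union over $n$ completes the proof. ∎

**Scope.** The forward statements at $\lambda=0$ and Theorem C(2) are proved only for Markov noise, which includes the noise of [CLS]. Theorem C(2) is a partial answer to the question on the structure of individual fibres.
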